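\documentclass{amsart}
\usepackage{amssymb,mathtools,booktabs,enumitem,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\CC}{\mathcal C}
\newcommand{\F}{\mathscr F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dt}{\Delta t}

\begin{document}

\title[Sharp CFL Conditions for Bound-Preserving Schemes]{Beyond Optimal Cell Average Decomposition: Sharp CFL Conditions for High-Order Bound-Preserving Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

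\subjclass[2020]{Primary 65M60, 65M08, 65M12; Secondary 41A17, 03C64}
\keywords{Bound-preserving schemes, cell average decomposition, CFL condition, scaling limiter, o-minimality}

\begin{abstract}
In the Zhang--Shu framework, the time step of a bound-preserving (BP) scheme of degree $k$ is set by the boundary weights of a cell average decomposition (CAD). In two dimensions, optimal CADs have been found only for low degrees. We show that the optimal CAD is not the true limit of the framework, and we determine that limit for scalar conservation laws with real-analytic, or more generally o-minimal, data.

With the simplified Zhang--Shu limiter every choice of weights is BP, and the weights are restricted only by accuracy. We characterize, up to the borderline case, the weights for which the limiter keeps order $k+1$, on shape-regular cells in any dimension. The only obstructions are nonnegative polynomials that are homogeneous about a point or constant along a direction. Let $n=\lfloor k/2\rfloor$. In 1D the sharp CFL number is $1/(4n+2)$, of order $1/k$ instead of $1/k^2$. On rectangles, with directional Courant numbers $\lambda_1\ge\lambda_2$, the sharp condition is $(n+1)(n+2)\lambda_1+2\lambda_2<1$ for every $k\ge2$. For $k\ge4$ it is strictly milder than that of the optimal CAD. On every polygon, a generalized eigenvalue of the type conjectured by Cui, Ding and Wu gives a valid CFL number in every degree. On every convex polygon we find the sharp high-degree asymptotics, in terms of the widths of the cell and the first zero of $J_0$. Finally, each analytic solution admits a BP CFL number independent of $k$.
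\end{abstract}

\maketitle

\section{Introduction}

We consider the scalar conservation law
\begin{equation}\label{eq:cl}
u_t+\nabla\cdot f(u)=0,\qquad u(x,0)=u_0(x),\qquad x\in\R^d,
\end{equation}
with smooth flux and periodic data. Its solutions stay in $G=[U_{\min},U_{\max}]$, the range of $u_0$. Zhang and Shu \cite{ZS10,ZS11} showed how to make discontinuous Galerkin and finite volume schemes of any order respect this bound. See \cite{WZS} for a survey of the many extensions.

Let $K$ be a convex polytopal cell with facets $e$, and write $\av{p}_K$ and $\av{p}_e$ for averages. Let $\mathbb P^k$ be the polynomials of total degree at most $k$. Throughout, $k\ge2$ and $n=\lfloor k/2\rfloor$. A \emph{cell average decomposition} (CAD) is an identity
\begin{equation}\label{eq:cad}
\av p_K=\sum_e\omega_e\av p_e+\sum_s\widehat\omega_s\,p(x_s)\qquad\forall p\in\mathbb P^k
\end{equation}
with nonnegative weights and nodes $x_s\in K$. It yields a bound-preserving (BP) scheme under the CFL condition
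\begin{equation}\label{eq:cfl}
\dt\,a_e|e|/|K|\le\omega_e\qquad\text{for all }e,
\end{equation}
where $a_e$ is the wave speed on $e$. One therefore wants the boundary weights $\omega=(\omega_e)$ to be large.

Johnson and Rossmanith \cite{JR} related the largest weights to an extremal problem for polynomials that are nonnegative on $K$, and solved it for boxes and simplices in low degree. Cui, Ding and Wu \cite{CDW23,CDW} developed the theory of the \emph{optimal} CAD (OCAD). They proved that the Gauss--Lobatto CAD is optimal in 1D, and they found the OCAD on rectangles for $k\le7$. For all $k$ they conjectured that the extremal polynomial is a square, so that the optimal weight is a generalized eigenvalue. On triangles, \cite{DCW} treats $k\le2$ and leaves higher degrees open.

The purpose of a CAD is seen most clearly in the simplified limiter \cite{ZS11,JR}, which is the one used in the Euler computations of \cite{CDW}. Let $\av{\cdot}_e^Q$ be the facet quadrature of the scheme. It has positive weights and is exact on $\mathbb P^k$. For $\omega_e\ge0$ with $|\omega|:=\sum_e\omega_e<1$, put
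\begin{equation}\label{eq:Pi}
\Pi_\omega(p)=\frac{\av p_K-\sum_e\omega_e\av p_e^Q}{1-|\omega|}.
\end{equation}
Given $p$ with $\bar p:=\av p_K\in G$, the limiter returns
\begin{equation}\label{eq:lim}
\tilde p=\bar p+\delta(p-\bar p),
\end{equation}
where $\delta\in[0,1]$ is the largest number for which $\Pi_\omega(\tilde p)$ and the values of $\tilde p$ at the facet nodes lie in $G$. The resulting scheme is BP under \eqref{eq:cfl} for \emph{every} $\omega$; see Lemma \ref{lem:bp}. A CAD is needed only to certify that the limiter does not spoil the accuracy. The question behind the OCAD problem is thus the following.

\begin{problem}[Sharp BP CFL condition]\label{prob}
For which weights $\omega$ does the limiter \eqref{eq:lim} turn an $O(h^{k+1})$ approximation of a smooth solution into another $O(h^{k+1})$ approximation?
\end{problem}

A CAD protects against every polynomial that is nonnegative on the cell. Our starting point is that a fixed analytic solution, viewed on smaller and smaller cells, can resemble only very few of them. This lets us solve Problem \ref{prob} for analytic data, and for a larger class that contains splines and the usual bump functions. The results are as follows; see also Table \ref{tab}.

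\begin{itemize}[leftmargin=2em]
\item In any dimension, the admissible weights are determined by the nonnegative polynomials that are homogeneous about a point or constant along a direction (Theorem \ref{thm:main}). Moreover, $k$ may be replaced by the order of the extrema of $u_0$ when that is smaller.
\item In 1D the sharp CFL number is $1/(4n+2)$ (Theorem \ref{thm:1d}). It is comparable, for all $k$, to the empirical linear stability limit $1/(2k+1)$ of \cite{CS}.
\item In 2D the eigenvalue CFL number is valid on every polygon and in every degree, whether or not a CAD attains it (Corollary \ref{cor:sos}).
\item On rectangles we obtain the sharp condition in closed form, for all degrees and all aspect ratios (Theorem \ref{thm:rect}).
\item On all convex polygons, triangles included, we obtain the sharp asymptotics as $k\to\infty$ (Theorem \ref{thm:poly}).
\end{itemize}

\begin{table}[ht]
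\centering
\caption{BP CFL numbers. The OCAD values are from \cite{CDW}. The 2D entries are values of $\lambda_1+\lambda_2$ on rectangles when $\lambda_1=\lambda_2$. The sharp values are suprema.}\label{tab}
\begin{tabular}{ccccc}
\toprule
$k$ & 1D, OCAD & 1D, sharp & 2D, OCAD & 2D, sharp\\
\midrule
$2,3$ & $1/6$ & $1/6$ & $0.25$ & $1/4$\\
$4,5$ & $1/12$ & $1/10$ & $0.1292$ & $1/7\approx0.1429$\\
$6,7$ & $1/20$ & $1/14$ & $0.08713$ & $1/11\approx0.0909$\\
$8,9$ & $1/30$ & $1/18$ & $0.05767$ & $1/16=0.0625$\\
$2n,2n+1$ & $\frac1{(n+1)(n+2)}$ & $\frac1{4n+2}$ & conjectured & $\frac2{n^2+3n+4}$\\
\bottomrule
\end{tabular}
\end{table}

We state the scope plainly. As in \cite{ZS10,JR,Zhang17}, accuracy refers to one application of the limiter, and we prove no final-time error estimate. Our error constant depends on the solution, not only on its $C^{k+1}$ norm. Sharpness refers to schemes that enforce $\Pi_\omega\in G$; flux limiters \cite{Xu} and patch limiters \cite{WS} work differently. We do not prove the conjecture of \cite{CDW}. We show that, for our class of data, the CFL condition it predicts holds without it and can be improved.

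Section \ref{sec:gen} contains the general theory. Sections \ref{sec:1d}--\ref{sec:poly} treat intervals, rectangles and convex polygons. Section \ref{sec:bp} collects the consequences for BP schemes, and Section \ref{sec:concl} concludes. The main inequality for rectangles is proved in Appendix \ref{app}.

\section{General theory for admissible weights}\label{sec:gen}

\subsection{Conical polynomials and tame functions}

\begin{definition}[Conical polynomial]
A polynomial $P$ is \emph{conical} if $P(x)=F(x-z)$ for a homogeneous polynomial $F$ and a point $z\in\R^d$, or if $\xi\cdot\nabla P\equiv0$ for some $\xi\ne0$. Let $\CC^k$ be the set of conical polynomials of degree at most $k$ that are nonnegative on $\R^d$.
\end{definition}

The set $\CC^k$ is invariant under invertible affine maps, and $\CC^k=\CC^{2n}$.

\begin{definition}[Admissible weights]
Put $\F_\omega(P)=\av P_K-\sum_e\omega_e\av P_e$ and
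\[
\A^k(K)=\{\omega\ge0:\ \F_\omega(P)\ge0\ \text{ for all }P\in\CC^k\}.
\]
\end{definition}

This set is closed and convex, and it contains the boundary weights of every CAD. Taking $P=1$ shows that $|\omega|\le1$ on it.

\begin{definition}[Tame function]
A function in $C^{k+1}(\R^d)$ is \emph{tame} if its restriction to each bounded box is definable in the o-minimal structure $\R_{\mathrm{an,exp}}$ of \cite{DM}.
\end{definition}

Real-analytic functions are tame. So are $C^{k+1}$ functions glued from locally finitely many semialgebraic pieces, and bump functions built from $e^{-1/x}$.

We use three standard facts \cite[Chapters 3, 6 and 7]{vdD}. Derivatives of definable functions are definable. A point in the closure of a definable set is the limit of a definable curve in that set. A definable function on $(0,1)$ is $C^1$ and monotone near $0$.

\subsection{Blow-up limits}

For $v\in C^{k+1}(\R^d)$, let $T(x,h)$ be the Taylor polynomial of degree $k$ of $y\mapsto v(x+hy)$ at $y=0$. Let $M(x,h)$ be the largest modulus of its coefficients.

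\begin{lemma}\label{lem:blow}
Let $v\ge0$ be tame. Let $x_j\to x_\infty$ and $h_j\downarrow0$, and put $M_j=M(x_j,h_j)$. Suppose that $h_j^{k+1}/M_j\to0$ and $T(x_j,h_j)/M_j\to P$. Then $v(x_j+h_j\,\cdot)/M_j\to P$ in $C^1_{\rm loc}$, and $P\in\CC^k\setminus\{0\}$. If $\partial^\alpha v(x_\infty)\neq0$ for some $|\alpha|\le r\le k$, then $P\in\CC^r$.
\end{lemma}

\begin{proof}
Taylor's theorem gives the convergence, so $P\ge0$. By the normalization, $P\ne0$. Under the last hypothesis $M_j\ge ch_j^r$, while the coefficients of degree above $r$ are $O(h_j^{r+1})$. Hence $\deg P\le r$.

It remains to show that $P$ is conical. Consider the set of tuples $(x,h,T/M,h^{k+1}/M)$ with $x$ in a box around $x_\infty$, $0<h<1$ and $M>0$. It is definable, and $(x_\infty,0,P,0)$ lies in its closure. Choose a definable curve in it that tends to this point. Near the limit, $h$ is strictly monotone along the curve and can serve as the parameter. We obtain definable $C^1$ functions $x(h)$ and $M(h)$ with
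\[
V_h(y):=v(x(h)+hy)/M(h)\to P(y)\quad\text{in }C^1_{\rm loc}\text{ as }h\downarrow0 .
\]
For fixed $y$, the definable function $h\,\partial_hV_h(y)$ has a limit in $[-\infty,\infty]$. This limit is $0$, since otherwise $V_h(y)$ would diverge. By the chain rule,
\[
h\,\partial_hV_h=(y+x'(h))\cdot\nabla V_h-\frac{hM'(h)}{M(h)}V_h .
\]
Divide by the length of the vector $(1,x',hM'/M)$, which is at least $1$, and pass to a subsequence. We get
\begin{equation}\label{eq:euler}
(\alpha y+\xi)\cdot\nabla P=\gamma P\qquad\text{with}\qquad(\alpha,\xi,\gamma)\ne0 .
\end{equation}
If $\alpha\ne0$, this is Euler's equation, and $P$ is homogeneous about $-\xi/\alpha$. If $\alpha=0$, comparing degrees gives $\gamma=0$. Then $\xi\ne0$ and $\xi\cdot\nabla P=0$.
\end{proof}

The idea behind \eqref{eq:euler}, that a definable curve leaving a group determines a one-parameter subgroup, is due to Peterzil and Steinhorn \cite{PS}.

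From now on, $u\in C^{k+1}(\R^d\times[0,t_*])$ solves \eqref{eq:cl} with tame periodic data. We call $r\le k$ an \emph{effective degree} of $u$ in either of two cases:
\begin{itemize}[leftmargin=2em]
\item $r=k$;
\item at each point where $u_0\in\{U_{\min},U_{\max}\}$, some derivative of $u_0$ of order between $1$ and $r$ is nonzero.
\end{itemize}
We write $\|\cdot\|_S$ for the maximum norm on $S$.

\begin{lemma}\label{lem:approx}
Let $r$ be an effective degree, and let $v=u-U_{\min}$ or $v=U_{\max}-u$. For each $\varepsilon>0$ there is $C_\varepsilon$ with the following property. For every $t\in[0,t_*]$ and every ball $B$ of radius $h\le1$, some $P\in\CC^r$ satisfies
\[
\|v(\cdot,t)-P\|_B\le\varepsilon\|v(\cdot,t)\|_B+C_\varepsilon h^{k+1}.
\]
\end{lemma}

\begin{proof}
Suppose that the claim fails with $C_\varepsilon=j$ at time $t_j$ on $B_j=B(x_j,h_j)$. Taking $P=0$ gives $\|v(\cdot,t_j)\|_{B_j}>jh_j^{k+1}$, so $h_j\to0$. By periodicity we may assume that $(x_j,t_j)$ converges.

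By the method of characteristics, $v(\cdot,t)=v_0\circ\Phi_t$, where $v_0=v(\cdot,0)$ and $\Phi_t(x)=x-tf'(u(x,t))$. The map $\Phi_t$ has the $C^1$ inverse $x\mapsto x+tf'(u_0(x))$. Hence $D\Phi_{t_j}(x_j)$ tends to an invertible matrix $A$.

Form $T_j$ and $M_j$ for $v_0$ at $(\Phi_{t_j}(x_j),h_j)$. Then $\|v(\cdot,t_j)\|_{B_j}\le C(M_j+h_j^{k+1})$, so $h_j^{k+1}/M_j\to0$. Along a subsequence $T_j/M_j\to P$, and $P\in\CC^r\setminus\{0\}$ by Lemma \ref{lem:blow}. It follows that $v(x_j+h_jy,t_j)/M_j\to P(Ay)$ uniformly for $|y|\le1$. For large $j$, the polynomial $M_jP(A(\cdot-x_j)/h_j)\in\CC^r$ therefore satisfies the claim on $B_j$. This is a contradiction.
\end{proof}

\subsection{Accuracy criterion}

A cell is \emph{$\sigma$-regular of size $h\le1$} if $B(x,\sigma h)\subset K\subset B(x,h)$ for some $x$.

\begin{theorem}[Accuracy criterion]\label{thm:main}\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=2em]
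\item Let $r$ be an effective degree of $u$, and let $0<\vartheta<1$ and $\sigma,C_0>0$. There is a constant $C=C(u,k,\vartheta,\sigma,C_0)$ such that the following holds for every $t\in[0,t_*]$, every $\sigma$-regular cell $K$ of size $h$, and every $\omega\in\vartheta\A^r(K)$. If $p$ is continuous on $K$, $\bar p\in G$ and $\|p-u(\cdot,t)\|_K\le C_0h^{k+1}$, then
\[
\|\tilde p-u(\cdot,t)\|_K\le Ch^{k+1}.
\]
\item Let $\widehat K$ be a cell, and let $\omega\ge0$ satisfy $|\omega|<1$ and $\omega\notin\A^k(\widehat K)$. There are a trigonometric polynomial $u_0$, cells $K_h$ that are translates of $h\widehat K$, and $c>0$ such that, for small $h$, every continuous $\tilde p$ with $\Pi_\omega(\tilde p)\in G$ satisfies $\|\tilde p-u_0\|_{K_h}\ge ch^{2n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $v$ be as in Lemma \ref{lem:approx}, at time $t$, and let $B=B(x,h)\supset K$. The function $v$ is nonnegative and lies within $Ch^{k+1}$ of $\mathbb P^k$. Equivalence of norms on $\mathbb P^k$ therefore gives
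\begin{equation}\label{eq:norm}
\|v\|_B\le C_1(\av v_K+h^{k+1}),
\end{equation}
with $C_1$ depending only on $u$, $k$ and $\sigma$.

For $P\in\CC^r$ we have $\F_\omega(P)\ge(1-\vartheta)\av P_K$, and also $|\omega|\le\vartheta$. Take $P$ from Lemma \ref{lem:approx} with $\varepsilon=(1-\vartheta)/(3C_1)$. The facet quadrature is positive and exact for $P$, so
\[
(1-|\omega|)\Pi_\omega(v)\ge(1-\vartheta)\av v_K-3\|v-P\|_K\ge-Ch^{k+1}.
\]
Let $\ell$ be $\Pi_\omega$ or the evaluation at a facet node. We have shown that $\ell(u)$, and hence $\ell(p)$, lies within $Ch^{k+1}$ of $G$.

The rest is the usual scaling argument; compare \cite{Zhang17}. If $\delta<1$, some constraint is active, say $\ell(\tilde p)=U_{\min}>\ell(p)$. Put $m=\bar p-U_{\min}\ge0$ and $\eta=U_{\min}-\ell(p)\le Ch^{k+1}$. Then $1-\delta=\eta/(m+\eta)$. By \eqref{eq:norm}, $\|p-\bar p\|_K\le C(m+h^{k+1})$. Hence $\|\tilde p-p\|_K\le C(\eta+h^{k+1})$. The upper bound $U_{\max}$ is treated in the same way.

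(ii) Choose $P\in\CC^k$ with $\F_\omega(P)<0$. Its degree $j$ satisfies $2\le j\le2n$. We may assume that $P=F(\cdot-z)$ with $F\ge0$ homogeneous. Indeed, suppose that $P$ is independent of $y_1$ in suitable linear coordinates. Then $(1+\epsilon y_1)^jP\big(y/(1+\epsilon y_1)\big)$ has the required form and tends to $P$ as $\epsilon\to0$.

Set $u_0(x)=F(\sin x_1,\dots,\sin x_d)$ and $K_h=h(\widehat K-z)$. Then $U_{\min}=0$ and $u_0(h(y-z))=h^j(P(y)+O(h^2))$. Thus $\Pi_\omega(u_0)\le-c'h^j$ on $K_h$ for small $h$, whereas $\Pi_\omega(\tilde p)\ge0$. The functional $\Pi_\omega$ is bounded in the maximum norm, uniformly in $h$, and the claim follows.
\end{proof}

\begin{remark}[Role of tameness]\label{rem:tame}
Part (i) fails for general $C^\infty$ data. Let $P\in\mathbb P^k$ be any nonnegative polynomial. Let $\chi_j\ge0$ be smooth cutoffs with disjoint supports shrinking to a point, with $\chi_j=1$ near $x_j$. If $\epsilon_j>0$ decreases fast enough, then
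\[
v=\sum_j\epsilon_j\chi_j\,h_j^kP\big((\cdot-x_j)/h_j\big)
\]
is smooth for all choices of $h_j\le1$. Taking $h_j\le\epsilon_j^2$ small makes $P$ appear at scale $h_j$ with amplitude at least $h_j^{k+1/2}$. So the gain over the OCAD comes from excluding such infinitely oscillating flat extrema.
\end{remark}

\section{Sharp weights in 1D}\label{sec:1d}

For functions on $[-1,1]$ put
\[
\mu(g)=\frac12\int_{-1}^1g\,dx,\qquad\beta(g)=\frac{g(1)+g(-1)}2 .
\]

\begin{theorem}\label{thm:1d}
On an interval, $(\omega,\omega)\in\A^k$ if and only if $0\le\omega\le1/(4n+2)$.
\end{theorem}

\begin{proof}
The elements of $\CC^k$ are the nonnegative multiples of $P=(x-z)^{2j}$ with $j\le n$. We have
\[
\beta(P)=\sum_{i=0}^j\binom{2j}{2i}z^{2j-2i},\qquad\mu(P)=\sum_{i=0}^j\binom{2j}{2i}\frac{z^{2j-2i}}{2i+1}.
\]
Thus $\beta(P)\le(2n+1)\mu(P)$, with equality for $P=x^{2n}$. Since $\F_\omega=\mu-2\omega\beta$, the claim follows.
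\end{proof}

\section{Sharp weights in 2D}\label{sec:2d}

\subsection{General polygons and squares of polynomials}

\begin{lemma}\label{lem:lines}
If $d=2$, every $P\in\CC^k$ is a sum of squares of products of at most $n$ real affine functions.
\end{lemma}

\begin{proof}
After an affine change of variables, $P$ is a nonnegative binary form or a nonnegative polynomial in one variable. It is therefore a product of at most $n$ nonnegative quadratics of the same kind. Each of these is a sum of two squares of affine functions. Now expand the product.
\end{proof}

\begin{corollary}\label{cor:sos}
Let $K$ be a polygon. If the quadratic form $q\mapsto\F_\omega(q^2)$ is positive semidefinite on $\mathbb P^n$, then $\omega\in\A^k(K)$.
\end{corollary}

Along a ray of weights, this hypothesis is a generalized eigenvalue problem for the cell and boundary mass matrices of $\mathbb P^n$. On rectangles its solution is the value conjectured for the OCAD in \cite[Section 3]{CDW}. By Theorem \ref{thm:main}, every smaller weight keeps the accuracy.

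\subsection{Rectangles}

By affine invariance we work on $\Omega=[-1,1]^2$. Give weight $\omega_1$ to each vertical edge and weight $\omega_2$ to each horizontal edge. With the first factor acting on $x$,
\[
\F_\omega=\mu\otimes\mu-2\omega_1\,\beta\otimes\mu-2\omega_2\,\mu\otimes\beta .
\]
Let $L_i$ be the Legendre polynomials, and put
\[
W=\frac{(n+1)(n+2)}2,\qquad\nu=\mu-\frac\beta W,\qquad R=\frac{L_{n+1}'}{L_{n+1}'(1)} .
\]
By the Gauss--Lobatto rule, $\nu$ agrees on polynomials of degree at most $2n+1$ with a positive measure carried by the $n$ zeros of $R$.

\begin{proposition}\label{prop:lines}
If $q$ is a product of at most $n$ real affine functions, then
\[
E(q):=\big[(W+1)\,\mu\otimes\mu-\beta\otimes\mu-\mu\otimes\beta\big](q^2)\ge0 .
\]
\end{proposition}

The proof is in Appendix \ref{app}. For $n\ge2$ the inequality is false for general $q\in\mathbb P^n$, as the next theorem shows.

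\begin{theorem}[Rectangles]\label{thm:rect}
Let $\omega_1,\omega_2\ge0$. For every $k\ge2$, these weights belong to $\A^k(\Omega)$ if and only if
\begin{equation}\label{eq:rect}
(n+1)(n+2)\max\{\omega_1,\omega_2\}+2\min\{\omega_1,\omega_2\}\le1 .
\end{equation}
Suppose that $k\ge4$, that $\omega_1\omega_2>0$, and that equality holds in \eqref{eq:rect}. Then $\F_\omega(q^2)<0$ for some $q\in\mathbb P^n$. In particular, no CAD has boundary weights at or near $\omega$.
\end{theorem}

\begin{proof}
The polynomial $R(y)^2$ lies in $\CC^k$, and $\F_\omega(R(y)^2)=(1-2\omega_1)/W-2\omega_2$. Together with $R(x)^2$, this shows that \eqref{eq:rect} is necessary.

The region \eqref{eq:rect} is the quadrilateral with vertices
\[
(0,0),\qquad\Big(\frac1{2W},0\Big),\qquad\Big(0,\frac1{2W}\Big),\qquad\Big(\frac1{2(W+1)},\frac1{2(W+1)}\Big).
\]
At the first three, $\F_\omega$ is $\mu\otimes\mu$, $\nu\otimes\mu$ or $\mu\otimes\nu$, and these are positive. The fourth is admissible by Lemma \ref{lem:lines} and Proposition \ref{prop:lines}. Convexity gives sufficiency.

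For the last claim, assume $\omega_1\le\omega_2$. Then
\[
\F_\omega=(1-2\omega_1)\,\mu\otimes\nu-2\omega_1(\beta-\mu)\otimes\mu .
\]
With $g=x^2y^{n-2}$ we find $\F_\omega(R(y)^2)=0$ and $\F_\omega(R(y)g)=-4\omega_1/(3W)$. So $q=R(y)+\epsilon g$ works for small $\epsilon>0$.
\end{proof}

\section{Sharp asymptotics on convex polygons}\label{sec:poly}

Let $K$ be a convex polygon with edge speeds $a_e>0$. The weights $\omega_e=\dt\,a_e|e|/|K|$ are admissible exactly when $\dt\,\Lambda_n\le1$, where
\begin{equation}\label{eq:Lambda}
\Lambda_n=\Lambda_n(K)=\sup_{P\in\CC^{2n}\setminus\{0\}}\frac{\sum_ea_e\int_eP}{\int_KP}.
\end{equation}
Let $d_e$ be the affine function that gives, on $K$, the distance to the line of $e$. Let $w_e=\max_Kd_e$ be the width of $K$ normal to $e$. For the vertex $v$ common to $e$ and $e'$, put
\[
r_v=\max_{x\in K}\min\{d_e(x)/a_e,\ d_{e'}(x)/a_{e'}\}.
\]
Let $j_1<j_2<\cdots$ be the positive zeros of $J_0$, so that $j_1=2.4048\ldots$

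\begin{theorem}[Convex polygons]\label{thm:poly}
We have
\[
\lim_{n\to\infty}\frac{\Lambda_n}{n^2}=\Lambda_*:=\max\Big\{\max_e\frac{a_e}{w_e},\ \frac4{j_1^2}\max_v\frac1{r_v}\Big\}.
\]
\end{theorem}

We first record three tools. The first is the Gauss--Bessel quadrature of Frappier and Olivier \cite{FO}, in the form of Grozev and Rahman \cite{GR}. If $H$ is even and entire of exponential type at most $2\tau$, and $\int_0^\infty|H(t)|t\,dt<\infty$, then
\[
\int_0^\infty H(t)\,t\,dt=\sum_i\frac{2}{\tau^2J_1(j_i)^2}H(j_i/\tau).
\]
Let $g$ be entire and nonnegative on $\R$, with $|g(t)|\le Ce^{4\sqrt{|t|}}$ and $\int_0^\infty tg\,dt<\infty$. Applying the formula with $\tau=2$ to $g(t^2)$ and to $t^2g(t^2)$ gives
\begin{equation}\label{eq:bessel}
\int_0^\infty g\,dt\le\frac4{j_1^2}\int_0^\infty tg\,dt .
\end{equation}

Second, if $p\ge0$ on $K$ and $\deg p\le2m$, then
\begin{equation}\label{eq:edge}
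\int_ep\le\frac{(m+1)(m+2)}{w_e}\int_Kp .
\end{equation}
To see this, join $e$ to a point of $K$ at distance $w_e$ from its line. On each joining segment, use the Gauss--Radau bound $g(1)\le(m+1)(m+2)\int_0^1g(t)\,t\,dt$. Such radial decompositions appear in \cite{JR,ZXS}.

Third, let $v=e\cap e'$ have angle $\varphi$, and let $\Gamma_v$ be the tangent cone of $K$ at $v$. Let $\ell=s\,d_e+s'd_{e'}$ with $s,s'>0$. Write $\mathcal B_v(F)$ for the integral of $F$ over the two boundary rays of $\Gamma_v$, weighted by $a_e$ and $a_{e'}$. Then
\begin{equation}\label{eq:cone}
\mathcal B_v(g\circ\ell)=\frac{sa_e+s'a_{e'}}{ss'\sin\varphi}\int_0^\infty g\,dt,\qquad\int_{\Gamma_v}g\circ\ell=\frac1{ss'\sin\varphi}\int_0^\infty tg\,dt .
\end{equation}
By the minimax theorem,
\begin{equation}\label{eq:minimax}
\sup\Big\{sa_e+s'a_{e'}:\ s,s'>0,\ \max_K\ell=1\Big\}=\frac1{r_v}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
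\emph{Step 1: Lower bound.}
Let $g(t)=\big(\sum_{i\le n}(2i+1)L_i(1-2t)\big)^2$. Then $g(0)=(n+1)^4$, $\int_0^1g=(n+1)^2$ and $\int_0^1tg=(n+1)/2$. So $g$ concentrates at $t=0$, and $P=g(d_e/w_e)$ gives $\liminf\Lambda_n/n^2\ge a_e/w_e$.

Next let $t_n$ be the smallest zero of $L_{n+1}(1-2t)$, and let $g(t)=L_{n+1}(1-2t)^2/(t-t_n)^2$. Gauss quadrature gives $\int_0^1tg=t_n\int_0^1g$. Moreover $n^2t_n\to j_1^2/4$ by \cite[Theorem 8.1.2]{Sz}. So $g$ again concentrates at $0$. Take $P=g\circ\ell$ with $\ell$ as in \eqref{eq:minimax}. The computation \eqref{eq:cone}, restricted to $\ell\le1$, yields $\liminf\Lambda_n/n^2\ge4/(j_1^2r_v)$.

\emph{Step 2: Limits at the vertices.}
Choose $P_n\in\CC^{2n}$ with $\int_KP_n=1$ such that, along a subsequence, $n^{-2}\sum_ea_e\int_eP_n\to\limsup\Lambda_n/n^2$. Markov's inequality gives $\|P_n\|_K\le Cn^4$. Fix a vertex $v$, take it as the origin, and set $F_n(y)=n^{-4}P_n(y/n^2)$.

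By Bernstein's growth inequality, a polynomial of degree $2n$ that is bounded by $1$ on $[0,n^2]$ is bounded by $e^{4\sqrt{|t|}}$ on $\mathbb C$. Apply this on a parallelogram in $K$ with corner $v$, and also on segments issuing from $v$. We obtain
\begin{equation}\label{eq:growth}
|F_n(y)|\le Ce^{C\sqrt{|y|}}\quad(y\in\mathbb C^2),\qquad|F_n(tx)|\le Ce^{4\sqrt{|t|}}\quad(x\in K,\ t\in\mathbb C).
\end{equation}
Along a further subsequence, $F_n$ converges locally uniformly to an entire function $F_v$, for every vertex $v$. The limit obeys \eqref{eq:growth}, is nonnegative on $\R^2$, and is integrable on $\Gamma_v$. We claim that
\begin{equation}\label{eq:vertex}
\mathcal B_v(F_v)\le\Lambda_*\int_{\Gamma_v}F_v .
\end{equation}

Assume $F_v\ne0$. Each $F_n$ satisfies an equation \eqref{eq:euler} with a unit vector $(\alpha,\xi,\gamma)$, and hence so does $F_v$. If $\alpha\ne0$, then $F_v$ is a polynomial, which contradicts integrability. So $\alpha=0$, $\xi\neq0$ and $F_v(y+t\xi)=e^{\gamma t}F_v(y)$. By \eqref{eq:growth}, $\gamma=0$. Thus $F_v=g\circ\ell$ with $\ell$ linear.

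By integrability, $\ell$ does not vanish on $\Gamma_v\setminus\{0\}$. We may therefore normalize it as in \eqref{eq:minimax}. The second bound in \eqref{eq:growth}, at a point $x\in K$ with $\ell(x)=1$, gives $|g(t)|\le Ce^{4\sqrt{|t|}}$. Now \eqref{eq:bessel}, \eqref{eq:cone} and \eqref{eq:minimax} prove \eqref{eq:vertex}.

\emph{Step 3: Upper bound.}
Fix $0<\epsilon<1$ and put $m=\lceil\epsilon n\rceil$. Define a polynomial $\phi$ of degree $m-1$ by $\phi(\sin^2t)=\sin^2(mt)/(m\sin t)^2$, and set $\phi_e=\phi(d_e/w_e)$. On $K$ we have $0\le\phi_e\le\min\{1,w_e/(m^2d_e)\}$, and $\phi_e=1$ on $e$.

For a set $I$ of edges, let $\chi_I=\prod_{e\in I}\phi_e\prod_{e\notin I}(1-\phi_e)$. These polynomials form a partition of unity on $K$. For large $n$, \eqref{eq:edge} gives
\[
n^{-2}\sum_ea_e\int_eP_n\chi_{\{e\}}\le(1+C\epsilon)\Lambda_*\sum_e\int_KP_n\chi_{\{e\}}\le(1+C\epsilon)\Lambda_*\Big(1-\sum_{v=e\cap e'}\int_KP_n\chi_{\{e,e'\}}\Big).
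\]
In the rescaled variable at $v=e\cap e'$, $\chi_{\{e,e'\}}$ converges to
\[
\psi_v^\epsilon=\psi(\epsilon^2d_e/w_e)\,\psi(\epsilon^2d_{e'}/w_{e'}),\qquad\psi(t)=t^{-1}\sin^2\sqrt t .
\]
By Fatou's lemma, $\liminf\int_KP_n\chi_{\{e,e'\}}\ge\int_{\Gamma_v}F_v\psi_v^\epsilon$.

Consider the points of $e$ at distance at least $\rho/n^2$ from its endpoints. There $1-\chi_{\{e\}}\le\sum_{e'\ne e}\phi_{e'}\le C/(\epsilon^2\rho)$. Also $\int_eP_n\le Cn^2$ by \eqref{eq:edge}. On the rest of $e$ we use the locally uniform convergence from Step 2. Letting $n\to\infty$ and then $\rho\to\infty$, we get
\[
\limsup n^{-2}\sum_ea_e\int_eP_n(1-\chi_{\{e\}})\le\sum_v\mathcal B_v(F_v).
\]
Adding the two estimates gives
\[
\limsup\frac{\Lambda_n}{n^2}\le(1+C\epsilon)\Lambda_*\Big(1-\sum_v\int_{\Gamma_v}F_v\psi_v^\epsilon\Big)+\sum_v\mathcal B_v(F_v).
\]
Let $\epsilon\to0$, so that $\psi_v^\epsilon\to1$, and use \eqref{eq:vertex}.
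\end{proof}

\begin{remark}[Triangles and symmetric cells]
On a triangle, $1/r_v=a_e/w_e+a_{e'}/w_{e'}$. If $b_1\ge b_2\ge b_3$ are the three numbers $a_e/w_e$, then
\[
\Lambda_*=\max\big\{b_1,\ 4j_1^{-2}(b_1+b_2)\big\},\qquad4j_1^{-2}=0.6916\ldots
\]
For an equilateral triangle with equal speeds, the resulting time step is asymptotically about $6.5$ times that of \cite{ZXS}. On a centrally symmetric polygon, the vertex opposite to $v$ realizes both widths, and so $\Lambda_*=\max_ea_e/w_e$.
\end{remark}

\section{BP schemes based on the sharp weights}\label{sec:bp}

Let $\hat f_e(u^{\rm int},u^{\rm ext})$ be a consistent numerical flux in the outward normal direction. On $G\times G$, assume that it is nonincreasing in $u^{\rm ext}$ and $a_e$-Lipschitz in $u^{\rm int}$. The Lax--Friedrichs flux with viscosity $a_e$ is an example. The forward Euler update of the cell average is
\begin{equation}\label{eq:update}
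\bar p^{\,\rm new}=\bar p-\frac{\dt}{|K|}\sum_e|e|\,\big\langle\hat f_e(\tilde p,\tilde p^{\,\rm ext})\big\rangle_e^Q .
\end{equation}
Strong-stability-preserving time discretizations are convex combinations of such steps. The next lemma is known \cite{ZS11,JR}. We include the proof to show that it uses no CAD.

\begin{lemma}\label{lem:bp}
Suppose that all cell averages lie in $G$ and that the limiter \eqref{eq:lim} is applied in every cell. If \eqref{eq:cfl} holds, then $\bar p^{\,\rm new}\in G$.
\end{lemma}

\begin{proof}
Substitute $\bar p=(1-|\omega|)\Pi_\omega(\tilde p)+\sum_e\omega_e\av{\tilde p}_e^Q$ in \eqref{eq:update}. By \eqref{eq:cfl}, the result is nondecreasing in $\Pi_\omega(\tilde p)$ and in each interior and exterior nodal value. It equals $c$ when all these arguments equal $c$.
\end{proof}

Define $\Lambda_m(K)$ by \eqref{eq:Lambda} in any dimension. Combining the previous results gives the following.

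\begin{theorem}[Sharp BP CFL condition]\label{thm:cfl}
Consider $\sigma$-regular meshes, fix $\vartheta<1$, and use the limiter \eqref{eq:lim} with $\omega_e=\dt\,a_e|e|/|K|$. Suppose that
\[
\dt\,\Lambda_n(K)\le\vartheta\qquad\text{for all }K.
\]
Then the scheme is BP for all data, and the limiter keeps order $k+1$ for every $C^{k+1}$ solution with tame data. The constant $\vartheta$ cannot be replaced by any number larger than $1$. With $\lambda_i=a_i\dt/\Delta x_i$, the condition reads
\begin{align*}
(4n+2)\,\lambda_1&\le\vartheta&&\text{in 1D},\\
(n+1)(n+2)\max\{\lambda_1,\lambda_2\}+2\min\{\lambda_1,\lambda_2\}&\le\vartheta&&\text{on rectangles}.
\end{align*}
For a solution of effective degree $r$, one may replace $n$ by $\lfloor r/2\rfloor$ in these sufficient conditions.
\end{theorem}

\begin{remark}[Degree-independent CFL numbers]
A nonconstant analytic periodic function has extrema of bounded order. So for each analytic solution, one BP CFL number serves all $k$. In particular, $r=2$ whenever the Hessian of $u_0$ is nonzero at every global extremum, as for $u_0=\sin\pi(x+y)$. On rectangles with $\lambda_1=\lambda_2$, any fixed value $\lambda_1+\lambda_2<1/4$ is then allowed in every degree. Linear stability must still be respected separately.
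\end{remark}

\begin{remark}[$\mathbb Q^k$ elements and implementation]
Theorem \ref{thm:main} does not depend on the space that contains $p$. Hence Theorem \ref{thm:cfl} also holds for $\mathbb Q^k$ elements, although the classic CAD is the optimal CAD for that space \cite{CDW}. In a code that uses the simplified limiter, only the weights in \eqref{eq:Pi} and the time step change.
\end{remark}

\section{Conclusions}\label{sec:concl}

For tame data, the largest time step at which the Zhang--Shu limiter remains accurate is determined by conical polynomials rather than by cubature formulas. This reduces the BP restriction in 1D from order $1/k^2$ to order $1/k$. It also gives a closed formula on rectangles in every degree and explicit sharp asymptotics on all convex polygons.

Several questions remain. We have not decided the borderline case $\vartheta=1$. Theorem \ref{thm:main} holds in three dimensions, but there conical polynomials need not be sums of squares, and we have no closed formula. Nonlinear constraints for systems are not covered.

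\appendix

\section{Proof of Proposition \ref{prop:lines}}\label{app}

By continuity we may assume that $q$ has exactly $n$ factors, each depending on both $x$ and $y$. Write its leading form as $\sum_{i=0}^nc_ix^iy^{n-i}$, so that $c_0c_n\ne0$. By symmetry, assume $|c_n|\le|c_0|$.

For $n=1$ we have $E(q)=2q(0,0)^2$. For $n=2$, write
\[
q=c_2x^2+c_1xy+c_0y^2+b_1x+b_2y+c-(c_0+c_2)/5 .
\]
Direct integration gives $E(q)=5c^2+b_1^2+b_2^2+\frac19c_1^2-\frac8{45}c_0c_2$. This is nonnegative because $c_1^2\ge4c_0c_2$. From now on $n\ge3$.

\medskip
\emph{Step 1: Real zeros on the edges.}
We have the identity
\[
E(q)=A-\frac1W\big[(\beta-\mu)\otimes\beta\big](q^2),\qquad A:=\big[((W+1)\mu-\beta)\otimes\nu\big](q^2).
\]
Integration by parts gives $(\beta-\mu)(g^2)=\mu\big((1-x^2)(g'^2+gg'')\big)$. The polynomials $g=q(\cdot,\pm1)$ have only real zeros, so they satisfy Laguerre's inequality $n\,gg''\le(n-1)g'^2$. With $\kappa=2-1/n$, it therefore suffices to prove
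\begin{equation}\label{eq:goal}
A\ge\frac\kappa WB,\qquad B:=(\mu\otimes\beta)\big((1-x^2)q_x^2\big).
\end{equation}

\emph{Step 2: Coordinates.}
For $j\ge-2$ put
\[
W_j=\frac{(j+1)(j+2)}2,\qquad D_j=W-W_j=\frac{(n-j)(n+j+3)}2 .
\]
For $j\ge0$, $W_j$ is the sum of $2i+1$ over $0\le i\le j$ with $i\equiv j\pmod2$. Let $\ell_i=\sqrt{2i+1}\,L_i$, and let $\pi_0,\dots,\pi_{n-1}$ be the orthonormal polynomials of $\nu$. Let $m_j$ and $m_j^\nu$ be the squared norms of the monic orthogonal polynomials of $\mu$ and $\nu$. Thus $m_0=1$ and $m_{j-1}/m_j=4-j^{-2}$.

In the basis $\ell_j,\ell_{j-2},\dots$, the Gram matrix of $\nu$ is $I-bb^\top/W$, where $b=(\ell_i(1))$ and $|b|^2=W_j$. Its determinant is $D_j/W$, and $b^\top(I-bb^\top/W)^{-1}b=WW_j/D_j$. Comparing $j$ with $j-2$ gives
\begin{equation}\label{eq:pi}
m_j^\nu=m_j\frac{D_j}{D_{j-2}},\qquad\pi_j(1)^2=\frac{(2j+1)W^2}{D_jD_{j-2}} .
\end{equation}
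Expand
\[
q=\gamma R(y)+\sum_{i+j\le n,\ j<n}g_{ij}\,\ell_i(x)\pi_j(y).
\]
The first term contributes to neither $A$ nor $B$. With $\epsilon$ running over the two parities,
\begin{align*}
A&=\sum_j\Big[(W+1)\sum_ig_{ij}^2-\sum_\epsilon\Big(\sum_{i\equiv\epsilon}\sqrt{2i+1}\,g_{ij}\Big)^2\Big],\\
B&=\sum_{i\ge1}i(i+1)\sum_\epsilon\Big(\sum_{j\equiv\epsilon}\pi_j(1)g_{ij}\Big)^2 .
\end{align*}

\emph{Step 3: Real zeros of the leading form.}
Write the leading form as $c_0\prod_l(y+\rho_lx)$, and put $s=\prod_l|\rho_l|=|c_n/c_0|\le1$. By the inequality of arithmetic and geometric means,
\[
ns^{2/n}\le\sum_l\rho_l^2=(c_1^2-2c_0c_2)/c_0^2 .
\]
Substituting $|c_0|=|c_n|/s$ gives $n\le c_1^2/c_n^2+2|c_2/c_n|$. Hence $(n-1)c_n^2\le c_1^2+c_2^2$. Since $g_{i,n-i}^2=c_i^2m_im_{n-i}^\nu$ for $i\ge1$, this becomes
\begin{equation}\label{eq:top}
(n-1)g_{n0}^2\le\frac{g_{1,n-1}^2}{\varrho_1}+\frac{g_{2,n-2}^2}{\varrho_2},\qquad\varrho_i=\frac{m_im_{n-i}^\nu}{m_nm_0^\nu}.
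\end{equation}
By \eqref{eq:pi},
\begin{align*}
\varrho_1&=\frac13\Big(4-\frac1{n^2}\Big)\frac{n+1}{3n}\,\frac W{W-1}\ge\frac49,\\
\varrho_2&=\frac4{45}\Big(4-\frac1{n^2}\Big)\Big(4-\frac1{(n-1)^2}\Big)\frac{2n+1}{4n-2}\,\frac W{W-1}\ge\frac{32}{45}.
\end{align*}

\emph{Step 4: Reduction to numerical inequalities.}
For $j\ge1$, the Cauchy--Schwarz inequality shows that the $j$th bracket in $A$ is at least $\eta_j\sum_ig_{ij}^2$, where
\[
\eta_j=W+1-W_{n-j}=1+j(2n+3-j)/2 .
\]
For $j=0$ and the parity $i\equiv n-1$, the same argument gives the constant $n+2$.

For $j=0$ and the parity $i\equiv n$, we choose $\lambda\ge0$ and $\eta_0,\eta_*\in(0,n+2]$ with
\begin{equation}\label{eq:pen}
\frac{W_{n-2}}{W+1-\eta_0}+\frac{2n+1}{W+1-\eta_*+(n-1)\lambda}\le1 .
\end{equation}
By Cauchy--Schwarz, this part of $A$, increased by $(n-1)\lambda g_{n0}^2$, is at least $\eta_*g_{n0}^2+\eta_0\sum_{i<n,\,i\equiv n}g_{i0}^2$. We pay for the increase with \eqref{eq:top}. Altogether $A\ge\sum\eta_{ij}g_{ij}^2$, where $\eta_{ij}=\eta_j$ except for
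\[
\eta_{n0}=\eta_*,\qquad\eta_{1,n-1}=\eta_{n-1}-\lambda/\varrho_1,\qquad\eta_{2,n-2}=\eta_{n-2}-\lambda/\varrho_2 .
\]
Now apply Cauchy--Schwarz to $B$ and use \eqref{eq:pi}. Inequality \eqref{eq:goal} follows if all $\eta_{ij}$ are positive and
\begin{equation}\label{eq:S}
S_{i,J}:=\kappa\,i(i+1)\sum_{0\le j\le J,\ j\equiv J}\frac{(2j+1)W}{\eta_{ij}D_jD_{j-2}}\le1\qquad\text{for }1\le i\le n,\quad J\in\{n-i,\,n-i-1\}.
\end{equation}

\emph{Step 5: The case $n=3$.}
Here $W=10$, $\kappa=5/3$, $\eta_1=5$, $\eta_2=8$, $\varrho_1>0.64$ and $\varrho_2>1$. Take $\lambda=0.7$, $\eta_0=5/4$ and $\eta_*=20/9$. The left side of \eqref{eq:pen} is less than $0.996$. Moreover,
\begin{gather*}
S_{3,0}=1,\qquad S_{2,1}\le\frac{30}{7\cdot4.3}<1,\qquad S_{2,0}=\frac89,\\
S_{1,2}\le\frac{10}3\Big(\frac4{45}+\frac{25}{18\cdot6.9}\Big)<0.97,\qquad S_{1,1}=\frac27 .
\end{gather*}

\emph{Step 6: The case $n\ge4$.}
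Put $N=n+2$, $\eta_0=\eta_*=N/2$ and $\lambda=(n+4)/6$. Then \eqref{eq:pen} is equivalent to $5n^2-12n-8\ge0$, which holds. Let $\tau_j=(2j+1)W/(\eta_jD_jD_{j-2})$. We claim that
\begin{equation}\label{eq:maj}
\tau_J+\tau_{J-2}+\cdots\le\Psi_J:=\frac{2(2J+3)}{3ND_J}\qquad(0\le J\le n-1).
\end{equation}
Indeed, $\tau_0=\Psi_0$ and $\tau_1=3/(ND_1)\le\Psi_1$. For $j\ge2$,
\[
\Psi_j-\Psi_{j-2}=\frac{2(4W+2j^2+2j-1)}{3ND_jD_{j-2}} .
\]
Put $\zeta=(j-1)(j+2)$, so that $2\eta_j=2Nj-\zeta$. Since $2W=N(N-1)$, the inequality $\tau_j\le\Psi_j-\Psi_{j-2}$ reads
\[
3N(2j+1)\le4(2Nj-\zeta)\Big(1+\frac{\zeta+3/2}{N(N-1)}\Big).
\]
For $j=2$ this is $N^2-16N+88\ge0$, which always holds. For $j\ge3$, bound the last factor below by $1+\zeta/N^2$ and use $\zeta/N\le j-1$. The right side minus the left side is then at least
\[
(2j-3)N+\frac{4\zeta(j+1)}N-4\zeta\ge4\sqrt{\zeta(2j-3)(j+1)}-4\zeta\ge0 .
\]
This proves \eqref{eq:maj}.

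Next put
\[
\bar S_i=\kappa\,i(i+1)\Psi_{n-i}=\frac{4\kappa}{3N}\cdot\frac{(i+1)(2n+3-2i)}{2n+3-i}.
\]
With $t=2n+3-i$, the last fraction equals $6N-1-2t-2N(2N-1)/t$. It is therefore at most
\[
6N-1-4\sqrt{N(2N-1)}\le0.344N+0.5 .
\]
Thus $\bar S_i\le1$ follows from $0.248n^2-2.128n+4.752\ge0$, which holds because the discriminant is negative.

By \eqref{eq:maj}, $S_{i,n-i}\le\bar S_i$ for $i\ge3$, and $S_{i,n-i-1}\le\bar S_{i+1}$ for $1\le i<n$. Only $S_{1,n-1}$ and $S_{2,n-2}$ remain. For these, $S_{i,n-i}\le\bar S_i/(1-f_i)$, where
\[
f_1=\frac\lambda{\varrho_1\eta_{n-1}}\le\frac{3(n+4)}{8(W-2)},\qquad f_2=\frac\lambda{\varrho_2\eta_{n-2}}\le\frac{15(n+4)}{64(W-5)} .
\]
We also have
\[
\bar S_1=\frac{4(4n^2-1)}{3n(n+1)(n+2)},\qquad\bar S_2=\frac{4(2n-1)^2}{n(n+2)(2n+1)} .
\]
For $n\ge4$ these formulas give $\bar S_1\le0.7$ and $f_1<0.24$. For $n\ge5$ they give $\bar S_2<0.85$ and $f_2<0.14$. In both cases $\bar S_i+f_i<1$. Finally, for $n=4$ we have $\varrho_2=15/16$ and $\eta_{2,2}=10-64/45$, so
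\[
S_{2,2}=\frac14\Big(1+\frac{25}{10-64/45}\Big)<0.98 .
\]
This establishes \eqref{eq:S} and completes the proof. \qed

\end{document}
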